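# Online Calibration of All Couplers for Training Restricted Boltzmann Machines with Quantum Annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a scheme that calibrates every coupler and bias of an annealer, as well as linear crosstalk, from the samples used to train a restricted Boltzmann machine (RBM). The existing online scheme assigns one gain to all couplers and relies on contrastive divergence (CD). Our scheme takes samples in pairs and perturbs the second program using one noisy bit of the first sample. For a calibrated device, both samples follow the target distribution exactly. Otherwise, their order carries information on the error through a likelihood that contains no partition function. For a Boltzmann sampler with unknown linear response, we prove that the sampling error accumulated over $T$ rounds is $O(\log T)$. The prefactor is polynomial in the size and the weights of the RBM, and no mixing condition is needed. After a coarse initial calibration, the bound holds for the Kullback–Leibler divergence, and training attains the standard convergence rate for exact samples. The logarithmic growth is optimal, whereas CD calibration can stall for an exponentially long time. All results are theoretical.

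## 1. Introduction

Boltzmann machines are generative models trained by matching averages over data with averages over the model [1]. The model averages are expensive even for an RBM, because Gibbs sampling can take exponentially long to equilibrate. The CD algorithm truncates the Markov chain and accepts a bias [2]. Quantum annealing [3] offers another route, since the outputs of annealers are often close to Boltzmann distributions [4,5].

The parameters of the output distribution differ from the programmed ones, and most studies correct a single inverse temperature. Adachi and Henderson [4] fitted it before training. Benedetti et al. [5] compared samples from two rescaled programs. Raymond et al. [6] examined several estimators and argued that the temperature depends on the instance. Xu and Oates [7] maximized a likelihood that requires model averages. More recently, Kubo and Goto [8] matched conditional expectations using additional clamped runs, and Ou [9] adapted a scalar gain online for constrained optimization. Finer corrections have been obtained outside training. Vuffray et al. [10] reconstructed the response of an eight-qubit cell in dedicated experiments, and Chern et al. [11] balanced couplers related by a symmetry.

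The closest work is that of Goto and Ohzeki [12], who reuse the training samples to estimate several internal parameters by CD. Their richest pattern has a gain for each bias and one common gain for the couplers. They left out individual couplers because of the estimation time, and named coupler noise as a possible cause of the remaining gap to Gibbs sampling. Their evaluation is empirical. Existing theory does not supply a guarantee that is polynomial at low temperature. Rates for CD assume a mixing condition [13], and the standard bounds for local estimators are exponential in the largest local field [14]. Estimators of this local type are known to be inefficient for well-separated modes [15].

Our scheme lets the annealer itself produce the comparison sample that CD obtains from a Markov chain. Let $p$ be the number of internal parameters, and let $R$ bound the $\ell_1$ norm of the RBM parameters. For a fixed range of gains, the accumulated error is $O(R^2p\log T)$ along any training trajectory. To our knowledge, this is the first guarantee for calibration from training samples that is polynomial at every temperature, and the first such scheme to cover all couplers.

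Several ingredients are known. The exchangeability of a signal and a posterior sample is the Nishimori identity [16], and related identities are used to test sampling software [17]. Conditioning on an unordered pair to cancel normalizing constants is a standard statistical device [18]. Shirts [19] validated samplers by logistic regression between two ensembles, and Yair and Michaeli [20] interpreted CD as classifying the direction of a chain. Our updates and their potential-function analysis follow online convex optimization [21,22]. The new elements are the feedback perturbation as a means of calibration and the inequality showing that it detects the sampling error at any temperature.

The next section defines the device model and derives the update rule. Section 3 bounds the sampling error, compares it with CD and with a lower bound, and then treats training. Section 4 discusses the limitations.

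## 2. Methods

### 2.1 Theory of RBM

Let $x=(v,h)\in\{0,1\}^n\times\{0,1\}^m$. We collect the $d=nm+n+m$ quantities $v_ih_j$, $v_i$ and $h_j$ in a vector $\phi(x)\in\{0,1\}^d$, and the corresponding parameters $w_{ij}$, $b_i$ and $c_j$ in $\theta$. The RBM is

$$P_\theta(x)=\frac{\exp[\theta\cdot\phi(x)]}{Z(\theta)}.\tag{1}$$

The average log-likelihood $\mathcal L$ of the visible data has gradient

$$\nabla\mathcal L=\langle\phi\rangle_D-\langle\phi\rangle_\theta .\tag{2}$$

The first average takes $v$ from the data and $h$ from $P_\theta(h|v)$, and is easy to compute. The second is over $P_\theta$ and is estimated with the annealer.

### 2.2 Training RBM with a miscalibrated annealer

We assume that an anneal with program $u\in\mathbb R^d$ returns a fresh sample from $P_{B(\beta)u}$, where

$$B(\beta)=B_0+\sum_{l=1}^p\beta_lD_l,\qquad \beta\in[0,1]^p.\tag{3}$$

The matrices $B_0$ and $D_l$ are known, and $\beta$ is unknown. All matrices in this family are assumed invertible. Let $\|\cdot\|$ denote the largest absolute column sum of a matrix. We fix $\kappa\ge1$ such that

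$$\big\|[B(\beta')-B(\beta'')]B(\beta''')^{-1}\big\|\le\kappa\quad\text{for all }\beta',\beta'',\beta'''\in[0,1]^p.\tag{4}$$

The main example is the *all-gain pattern*, $B=\mathrm{diag}(\gamma_1,\dots,\gamma_d)$, with each $\gamma_k$ in an interval $[\gamma_{\min},\gamma_{\max}]$ of positive numbers. Here $p=d$, $\beta_k$ is $\gamma_k$ rescaled to $[0,1]$, and $\kappa=\max(1,\gamma_{\max}/\gamma_{\min}-1)$. This is the form of the error model simulated in Ref. [12]. The three calibration patterns of that work follow by tying gains together. Off-diagonal entries of $D_l$ describe crosstalk.

We allow prior knowledge in the form of a closed convex set $\mathcal K\subset[0,1]^p$ containing $\beta$. It may be the whole cube.

In round $t$, the training algorithm requests samples from $P_t=P_{\theta_t}$, where $\|\theta_t\|_1\le R$ and $R\ge1$. The parameter $\theta_t$ may depend arbitrarily on the past. In particular, it may be held fixed over a mini-batch. Given an estimate $\hat\beta_t\in\mathcal K$, we put $C_t=B(\hat\beta_t)^{-1}$ and program $C_t\theta_t$. The output distribution is

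$$Q_t=P_{\rho_t\theta_t},\qquad \rho_t=B(\beta)C_t .$$

We measure its error by the Kullback–Leibler (KL) divergence and by the log-variance divergence [23],

$$V_t=\mathrm{Var}_{Q_t}\!\left[\ln\frac{Q_t(x)}{P_t(x)}\right].\tag{5}$$

The latter is half the mean squared error of the log-probability ratio of two independent outputs. It vanishes only when $Q_t=P_t$.

### 2.3 Inferring internal parameters

We omit the index $t$ within a round and write $e_k$ for the $k$th unit vector. Set $a=1/\kappa$. A round consists of the following steps.

1. Program $C\theta$ and obtain $x$.
2. Independently choose an index $k$ with probability $\pi_k=|\theta_k|/\|\theta\|_1$, or uniformly if $\theta=0$.
3. Choose $\xi\in\{a,-a\}$ with probability
$$K(\xi|x)=\frac{\exp[\xi(\phi_k(x)-1/2)]}{2\cosh(a/2)}.\tag{6}$$
4. Program $C(\theta+\xi e_k)$ and obtain $x'$.
5. Update $\hat\beta$ by Eq. (10) below, and pass both $x$ and $x'$ to the training algorithm.

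Equation (6) is normalized because $\phi_k$ is binary. To derive the update, define

$$F_k(x)=\phi(x)\cdot\rho e_k,\qquad f_k(x)=F_k(x)-\phi_k(x).$$

The joint distribution of one round, given the past, is

$$W(k,\xi,x,x')=\pi_k\,Q(x)\,K(\xi|x)\,Q(x')\,\frac{e^{\xi F_k(x')}}{\langle e^{\xi F_k}\rangle_Q}.\tag{7}$$

When we exchange $x$ and $x'$, the product $Q(x)Q(x')$ and all normalizing constants are unchanged. Hence

$$\frac{W(k,\xi,x,x')}{W(k,\xi,x',x)}=e^{z},\qquad z=\xi\,[f_k(x')-f_k(x)].\tag{8}$$

Since $\rho-I=\sum_l(\beta_l-\hat\beta_l)D_lC$, the exponent is linear in the calibration error:

$$z=g\cdot(\beta-\hat\beta),\qquad g_l=\xi\,[\phi(x')-\phi(x)]\cdot D_lCe_k .\tag{9}$$

The vector $g$ is observable. If $\hat\beta=\beta$, then $z=0$ and the two samples are exchangeable. In that case $x'$ follows $P_\theta$ exactly, although its program was perturbed.

Given $k$, $\xi$ and an unordered pair of distinct samples, the observed order has probability $1/(1+e^{-z})$. As a function of $\beta$, its logarithm has gradient $g/2$ and Hessian $-gg^{\mathsf T}/4$ at $\hat\beta$. This suggests the online Newton step [21]

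$$A_t=A_{t-1}+g_tg_t^{\mathsf T},\qquad
\hat\beta_{t+1}=\operatorname*{argmin}_{\beta'\in\mathcal K}\big\|\beta'-\hat\beta_t-2A_t^{-1}g_t\big\|_{A_t},\tag{10}$$

where $A_0=I$, $\|y\|_A^2=y^{\mathsf T}Ay$, and $\hat\beta_1\in\mathcal K$ is arbitrary.

When $\mathcal K$ is a box, this step is a convex quadratic program. For the all-gain pattern, it changes only the selected gain:

$$s=\frac{\xi[\phi_k(x')-\phi_k(x)]}{\hat\gamma_k},\qquad S_k\leftarrow S_k+s^2,\qquad \hat\gamma_k\leftarrow\hat\gamma_k+\frac{2s}{S_k}.\tag{11}$$

Here $S_k$ starts from $(\gamma_{\max}-\gamma_{\min})^{-2}$, and $\hat\gamma_k$ is clipped to its allowed interval. A round then takes $O(d)$ classical operations.

## 3. Analysis

### 3.1 Sample quality

Let $\mathbb E_t$ be the average over $W$ in round $t$, and let $Q_t'$ be the marginal distribution of $x'$ under $W$. Equations (4) and (9) give $|g\cdot(\beta'-\beta'')|\le a\kappa=1$ for any two points of the cube. Therefore

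$$|z|\le1,\qquad \|g\|_2\le\|g\|_1\le1 .$$

The following lemma connects $z$ to the sampling error.

**Lemma 1.** In every round,

$$0.46\,\mathbb E_tz^2\le\mathbb E_tz\le\tfrac12\mathbb E_tz^2,\tag{12}$$

$$D_{\rm KL}(Q_t'\|Q_t)\le\tfrac12\mathbb E_tz^2,\tag{13}$$

$$V_t\le\kappa^2R^2\,\mathbb E_tz^2.\tag{14}$$

*Proof.* Exchanging the samples reverses the sign of $z$. Pairing each outcome with its exchange and using Eq. (8) gives $\mathbb E_tz=\mathbb E_t[z\tanh(z/2)]$. For $|z|\le1$,

$$\tanh(1/2)\,z^2\le z\tanh(z/2)\le z^2/2 .$$

Since $\tanh(1/2)>0.46$, Eq. (12) follows.

By Eq. (8), $\mathbb E_tz$ is also the KL divergence of $W$ from its exchanged version. The last coordinate has distribution $Q'$ under the former and $Q$ under the latter. Marginalization cannot increase the divergence, which proves Eq. (13).

For Eq. (14), fix $k$ and put $L_\xi=e^{\xi F_k}/\langle e^{\xi F_k}\rangle_Q$. The values of $aF_k$ lie in an interval of length at most $a\|\rho e_k\|_1\le a(1+\kappa)\le2$. Hoeffding's lemma gives $\langle e^{aF_k}\rangle_Q\langle e^{-aF_k}\rangle_Q\le e$, so $L_aL_{-a}\ge e^{-1}$. By the inequality of arithmetic and geometric means,

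$$\sum_{\xi}K(\xi|x)L_\xi(x')\ge2\sqrt{K(a|x)K(-a|x)L_a(x')L_{-a}(x')}\ge\frac{e^{-1/2}}{\cosh(1/2)}>\frac12 .$$

Thus, given $k$, every pair $(x,x')$ has probability at least $Q(x)Q(x')/2$, regardless of any energy barrier between $x$ and $x'$. Since $\xi^2=a^2$,

$$\mathbb E_tz^2\ge a^2\sum_k\pi_k\mathrm{Var}_Qf_k .$$

On the other hand, $\ln(Q/P)=\sum_k\theta_kf_k+\text{const}$. The triangle inequality for standard deviations and the Cauchy–Schwarz inequality give

$$V\le\Big(\sum_k|\theta_k|\sqrt{\mathrm{Var}_Qf_k}\Big)^2\le\|\theta\|_1^2\sum_k\pi_k\mathrm{Var}_Qf_k .$$

The last two displays prove Eq. (14). ∎

We write $\Lambda_T=p\ln(2+2T/p)$.

**Theorem 1.** (a) For any initial estimate, any adaptively chosen $\theta_t$ with $\|\theta_t\|_1\le R$, and every $T$,

$$\mathbb E\sum_{t=1}^TV_t\le5\kappa^2R^2\Lambda_T.\tag{15}$$

(b) Suppose instead that the true parameter $\beta_t\in\mathcal K$ changes between rounds, possibly depending on $\theta_t$ and the past, with $\sum_{t<T}\|\beta_{t+1}-\beta_t\|_1\le\ell$. Replace Eq. (10) by the Euclidean projection of $\hat\beta_t+\alpha g_t$ onto $\mathcal K$, where $\alpha=\sqrt{(p+2\ell)/T}$. Then

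$$\mathbb E\sum_{t=1}^TV_t\le2.2\,\kappa^2R^2\sqrt{T(p+2\ell)}.\tag{16}$$

*Proof.* (a) Put $\delta_t=\beta-\hat\beta_t$. Projection onto $\mathcal K$ does not increase the distance to $\beta$, so

$$\|\delta_{t+1}\|_{A_t}^2\le\|\delta_t-2A_t^{-1}g_t\|_{A_t}^2=\|\delta_t\|_{A_{t-1}}^2+z_t^2-4z_t+4g_t^{\mathsf T}A_t^{-1}g_t .$$

The matrix determinant lemma gives

$$g_t^{\mathsf T}A_t^{-1}g_t=1-\frac{\det A_{t-1}}{\det A_t}\le\ln\frac{\det A_t}{\det A_{t-1}} .$$

We also have $\det A_T\le(\mathrm{tr}A_T/p)^p\le(1+T/p)^p$ and $\|\delta_1\|_2^2\le p$. By Eq. (12), $\mathbb E_t(4z_t-z_t^2)\ge0.84\,\mathbb E_tz_t^2$. Summing over $t$ yields

$$\mathbb E\sum_{t=1}^Tz_t^2\le\frac{p+4p\ln(1+T/p)}{0.84}\le5\Lambda_T.\tag{17}$$

Equation (14) now gives Eq. (15).

(b) Lemma 1 holds in each round with $\beta_t$ in place of $\beta$. The update satisfies

$$\|\beta_t-\hat\beta_{t+1}\|_2^2\le\|\beta_t-\hat\beta_t\|_2^2-2\alpha z_t+\alpha^2 .$$

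All points lie in the unit cube, so replacing $\beta_t$ by $\beta_{t+1}$ on the left adds at most $2\|\beta_{t+1}-\beta_t\|_1$. Summation gives $2\alpha\sum_tz_t\le p+2\ell+\alpha^2T$, that is, $\sum_tz_t\le\sqrt{T(p+2\ell)}$. Equations (12) and (14) complete the proof. ∎

Theorem 1 discards no samples. However, $V_t$ is insensitive to a mode of $P_t$ that the device almost never visits. To exclude such a mode, we require the coarse calibration

$$\|B(\beta)B(\beta')^{-1}-I\|\le1/R\quad\text{for all }\beta'\in\mathcal K.\tag{18}$$

**Theorem 2.** Under Eq. (18), the scheme of Sec. 2.3 satisfies, for every $T$,

$$\mathbb E\sum_{t=1}^T\big[D_{\rm KL}(Q_t\|P_t)+D_{\rm KL}(Q_t'\|P_t)\big]\le16\kappa^2R^2\Lambda_T.\tag{19}$$

For the all-gain pattern, a box $\mathcal K$ that contains $\beta$ and satisfies Eq. (18) can be found with probability at least $1-\varepsilon$ from $d\lceil228\kappa^2R^2\ln(2d/\varepsilon)\rceil$ preliminary anneals. This number is independent of $T$.

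*Proof.* Put $Y=\ln(Q/P)-D_{\rm KL}(Q\|P)$, so that $\langle Y\rangle_Q=0$ and $\langle Y^2\rangle_Q=V$. By Eq. (18), the range of $Y$ has length at most $\|(\rho-I)\theta\|_1\le1$. Thus $|Y|\le1$. From $e^y\le1+y+0.72y^2$ on $[-1,1]$ we obtain $\ln\langle e^{\pm Y}\rangle_Q\le0.72V$. In particular,

$$D_{\rm KL}(Q\|P)=\ln\langle e^{-Y}\rangle_Q\le0.72V .$$

The Gibbs variational inequality gives $\langle Y\rangle_{Q'}\le D_{\rm KL}(Q'\|Q)+\ln\langle e^Y\rangle_Q$. Together with Eq. (13), this implies

$$D_{\rm KL}(Q'\|P)=D_{\rm KL}(Q'\|Q)+D_{\rm KL}(Q\|P)+\langle Y\rangle_{Q'}\le\mathbb E_tz^2+1.44V .$$

By Eq. (14), the two divergences from $P$ sum to at most $3.16\kappa^2R^2\mathbb E_tz^2$. Equation (17) proves Eq. (19).

For the preliminary stage, program $e_k/\gamma_{\max}$ for each $k$. The device then realizes the single coefficient $r=\gamma_k/\gamma_{\max}\in[1/(2\kappa),1]$. The probability of $\phi_k=1$ is $q(r)=e^r/(1+e^r)$ for a bias and $q(r)=e^r/(3+e^r)$ for a coupler. In both cases $dq/dr\ge3/16$ on $[0,1]$.

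Let $\Delta=3/(64\kappa R)$, and divide the anneals equally among the indices. By Hoeffding's inequality, all $d$ observed frequencies are within $\Delta$ of their means with probability at least $1-\varepsilon$. For each $k$, retain the interval of admissible $r'$ for which $q(r')$ is within $\Delta$ of the frequency. On the above event, this interval contains $r$, and each of its points satisfies

$$|r/r'-1|\le2\kappa\cdot\tfrac{16}{3}\cdot2\Delta=1/R. \qquad ∎$$

The price of the perturbation is a correlation within each pair. For a calibrated device it can be computed exactly. Put $\chi=2\phi_k-1$ and $\tau=\tanh(a/2)$, so that $K(\pm a|x)=(1\pm\tau\chi)/2$. Given $k$ and $\xi$, the two samples are independent draws from $P_{\theta+\xi e_k}$. Hence, for any observable $O$ and fixed $k$,

$$\mathrm{Cov}[O(x),O(x')]=\mathrm{Var}_\xi\,\mathbb E[O|\xi]=\frac{\tau^2\,\mathrm{Cov}_\theta(O,\chi)^2}{1-\tau^2\langle\chi\rangle_\theta^2}\le\tau^2\,\mathrm{Var}_\theta O .$$

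The variance of a pair average is therefore at most $1+\tanh^2(1/2)<1.22$ times that for two independent samples.

### 3.2 Comparison with CD calibration and a lower bound

A CD calibration rule evolves the returned samples by Gibbs updates under the current model $P_\theta$. It moves its estimates in proportion to differences between averages taken before and after the evolution. This is the type of rule used in Ref. [12]. Whatever the learning rate, it makes no update if no sample changes. The next example lies within the three-parameter pattern of that work, so the failure is not caused by missing parameters.

**Theorem 3.** Let $n=m\ge20$, and fix the target $w_{ij}=2$, $b_i=c_j=-n$. Let the true gains be $1+1/(4n^2)$ for the couplers and $1$ for the biases, with all estimates initially $1$. Consider a CD calibration rule that applies at most $J$ layer updates to each sample. With probability at least $1/2$, each of its first

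$$M=\left\lfloor\frac{e^{n/2}}{2n(5+J)}\right\rfloor$$

samples comes from a distribution $Q$ with $D_{\rm KL}(Q\|P_\theta)\ge0.02$ and $V\ge0.05$.

*Proof.* A state with $i$ active visible units and $j$ active hidden units has target log-weight $2ij-n(i+j)$. This is invariant under flipping all units. It equals zero at the all-zero and all-one states, which we call the modes.

If $r=i+j\le n$, then $2ij\le nr/2$, so the log-weight is at most $-nr/2$. The total weight outside the modes is consequently at most

$$2\big[(1+e^{-n/2})^{2n}-1\big]\le8ne^{-n/2}.$$

Until the estimates move, the device multiplies each weight by $e^{ij/(2n^2)}\in[1,e^{1/2}]$, and the modes have weights $1$ and $e^{1/2}$. The probability of any other output is then at most $5ne^{-n/2}<0.005$. It follows that $Q(\mathbf 1)>0.619$ and $Q(\mathbf 0)>0.375$, whereas $P_\theta(\mathbf 1)\le1/2$. Pinsker's inequality gives $D_{\rm KL}\ge2(0.119)^2>0.02$. The values of $\ln(Q/P_\theta)$ at the modes differ by $1/2$, so $V\ge Q(\mathbf 0)Q(\mathbf 1)/4>0.05$.

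At either mode, every local field has magnitude $n$ and favors the current value. One layer update changes the state with probability at most $ne^{-n}$. The probability that any of the first $M$ samples causes an update is thus at most $M(5ne^{-n/2}+Jne^{-n})\le1/2$. ∎

In this example $R=4n^2$ and $\kappa=1$, and the gain interval $[1,1+1/(4n^2)]$ satisfies Eq. (18). From the same initial estimate, our scheme therefore has accumulated KL divergence $O(n^6\log T)$. Its average error becomes small after polynomially many samples, while CD needs exponentially many.

We next show that the logarithm in our bounds is unavoidable.

**Theorem 4.** Consider the all-gain pattern with gains in $[1,2]$. In each round, let $\theta_t=e_{k_t}$, where $k_t$ is an independent, uniformly chosen coupler. Take any scheme that makes two anneals per round with programs satisfying $\|u\|_1\le2$, and let $Q_t$ be the output distribution of its first program. For every $T$, there are gains for which

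$$\mathbb E\sum_{t=1}^TV_t\ge\frac{nm}{128e^4}\ln\Big(1+\frac{T}{2\pi^2nm}\Big).\tag{20}$$

Half of this bound holds for $\mathbb E\sum_tD_{\rm KL}(Q_t\|P_t)$.

*Proof.* Let $k_t=k$, let $u$ be the first program, and put $y=Bu-e_k$. Any $P_\vartheta$ with $\|\vartheta\|_1\le4$ is at least $e^{-4}$ times the uniform distribution. In spin variables, $y\cdot\phi$ contains the product of the two spins of coupler $k$ with coefficient $y_k/4$. Orthogonality under the uniform distribution gives

$$\mathrm{Var}_\vartheta(y\cdot\phi)\ge e^{-4}y_k^2/16 .$$

This bounds $V_t$ from below. Half of it bounds the KL divergence, because

$$D_{\rm KL}(Q_t\|P_t)=\int_0^1(1-s)\,\mathrm{Var}_{Bu-sy}(y\cdot\phi)\,ds .$$

Clip $u_k$ to $[1/2,1]$ and call its reciprocal $\tilde\gamma_k$. Then $|y_k|=|\gamma_ku_k-1|\ge|\gamma_k-\tilde\gamma_k|/2$.

Draw the gains independently with density $2\sin^2[\pi(\gamma-1)]$ on $[1,2]$, whose Fisher information is $4\pi^2$. For a smooth prior vanishing at the endpoints, the van Trees inequality [24] bounds the mean squared error of any estimator from below by the reciprocal of the prior information plus the mean data information. Applying it with the other gains fixed, and then using Jensen's inequality, we obtain

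$$\mathbb E(\gamma_k-\tilde\gamma_k)^2\ge\frac1{4\pi^2+I_k},$$

where $I_k$ is the mean information on $\gamma_k$ in the earlier rounds.

An anneal with program $u$ contributes $u_k^2\mathrm{Var}\,\phi_k\le u_k^2/4$. The contributions add even for adaptive programs, since each score has conditional mean zero. Thus $\sum_kI_k\le2(t-1)$. Averaging over $k_t$ and using Jensen's inequality again gives

$$\mathbb EV_t\ge\frac{1}{64e^4}\cdot\frac{1}{4\pi^2+2(t-1)/(nm)} .$$

Comparing the sum with an integral proves Eq. (20) on average over the prior, and hence for some gains. The KL case is identical. ∎

Our scheme belongs to this class, with $R=\kappa=1$ and $p\le3nm$, and Eq. (18) holds without a preliminary stage. Equations (15) and (19) are therefore tight in this setting, up to a constant factor, for $T\ge nm$.

The proof also covers offline calibration. If the programs depend only on $M$ preliminary anneals, then $\sum_kI_k\le M$. The sum of $M$ and the accumulated error is then $\Omega(\sqrt{nmT})$ for large $T$.

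### 3.3 Training

We train with weight decay $\lambda\in(0,d]$, so that the objective is $\mathcal J=-\mathcal L+\lambda\|\theta\|_2^2/2\ge0$. The update is

$$\theta_{t+1}=(1-\eta\lambda)\theta_t+\eta\Big(\langle\phi\rangle_D-\frac{\phi(x_t)+\phi(x_t')}2\Big).$$

Put $H=d/4+\lambda$, and take $\eta\le1/H$ and $\|\theta_1\|_\infty\le1/\lambda$. By induction, $\|\theta_t\|_\infty\le1/\lambda$ for all $t$. We may thus use $R=d/\lambda$.

**Theorem 5.** Under Eq. (18),

$$\frac1T\sum_{t=1}^T\mathbb E\|\nabla\mathcal J(\theta_t)\|_2^2\le\frac{2\mathcal J(\theta_1)}{\eta T}+\frac{\eta Hd}{4}+\frac{4d\kappa^2R^2\Lambda_T}{T}.\tag{21}$$

*Proof.* We follow the usual analysis of stochastic gradients [25]. The Hessian of $\mathcal L$ is a difference of two positive semidefinite matrices, each with trace at most $d/4$. Hence $\nabla\mathcal J$ is $H$-Lipschitz.

Given the past, the estimated gradient has mean $\nabla\mathcal J+\epsilon_t$ and total variance at most $d/4$, where

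$$\epsilon_t=\tfrac12\big(\langle\phi\rangle_{Q_t}+\langle\phi\rangle_{Q_t'}\big)-\langle\phi\rangle_{P_t}.$$

Pinsker's inequality, applied to each component, gives

$$\|\epsilon_t\|_2^2\le\frac d4\big[D_{\rm KL}(Q_t\|P_t)+D_{\rm KL}(Q_t'\|P_t)\big].$$

Using $\eta H\le1$, we find

$$\begin{aligned}
\mathbb E_t\mathcal J(\theta_{t+1})-\mathcal J(\theta_t)&\le-\eta\nabla\mathcal J\cdot(\nabla\mathcal J+\epsilon_t)+\frac{H\eta^2}2\Big(\|\nabla\mathcal J+\epsilon_t\|_2^2+\frac d4\Big)\\
&\le-\frac\eta2\|\nabla\mathcal J\|_2^2+\frac\eta2\|\epsilon_t\|_2^2+\frac{H\eta^2d}8 .
\end{aligned}$$

Summing over $t$ and applying Eq. (19) proves the claim. ∎

The first two terms of Eq. (21) are the bound that the same argument gives for exact samples. With $\eta\propto T^{-1/2}$, they are $O(T^{-1/2})$. The unknown response of the device adds only $O(T^{-1}\log T)$.

## 4. Discussion

We have extended online calibration from the $n+m+1$ gains of Ref. [12] to all $nm+n+m$ gains and to linear crosstalk. The accumulated error is at most linear in the number of internal parameters and logarithmic in time. The improvement over CD comes from the second anneal. It can reach any mode with at least half its usual probability, whereas a short Markov chain stays near its starting point. Since the estimate uses the instance being trained, the scheme can also follow drifting gains: the average log-variance error in Eq. (16) tends to zero whenever $\ell=o(T)$.

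The results depend on the device model in Eq. (3), and we have not tested the scheme in simulation or on hardware. Real annealers also exhibit nonlinear response and departures from Boltzmann statistics [6,10]. A constant offset cancels in Eq. (8), so it does not disturb the estimation of gains, but it must be removed separately. The second program depends on the first output, which is costly when reprogramming is much slower than reading. Our bounds count anneals and do not include this latency.

The KL and training bounds require the coarse calibration in Eq. (18). We constructed it for the all-gain pattern, and it remains a hypothesis for general crosstalk. For stationary gains, one could also obtain accurate estimates by devoting a fixed fraction of all anneals to test programs. That approach gives up those samples and measures the gains on instances other than the one being trained.

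Our lower bound does not show that the factor $R^2$ is necessary. Equation (8) remains valid, with $z$ replaced by a sum, when several coefficients are perturbed independently in the same round. Whether this reduces the factor for large RBMs is an open question. Finally, Lemma 1 and Eqs. (15), (16) and (19) use only the fact that the features are binary. They therefore apply equally to deep and higher-order Boltzmann machines.
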